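\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\tF}{\widetilde{\mathbf F}}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
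\newcommand{\bq}{\mathbf q}
\newcommand{\mm}{\mathbf m}
\newcommand{\be}{\bm\varepsilon}
\newcommand{\bxi}{\bm\xi}
\newcommand{\cG}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\title{Conservative physical-constraints-preserving schemes for special
relativistic magnetohydrodynamics without a discrete divergence-free condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Tang proved that high-order conservative schemes for special relativistic
magnetohydrodynamics (RMHD) on general meshes are physical-constraints-preserving
(PCP) if the magnetic field satisfies a discrete divergence-free condition. Later
provably PCP schemes avoid that condition by giving up conservation. This paper
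removes the condition and keeps conservation. One scalar unknown $\psi$ is added, and
$\mm-\psi\bB$ and $E+\psi^2/2$ are evolved in place of the momentum and the energy.
For the resulting conservation laws, finite volume and discontinuous Galerkin schemes
of any order with the Lax--Friedrichs flux and a scaling limiter are PCP for all time.
This holds for a general equation of state, on any polytopal mesh, with ordinary
polynomial spaces, and with a time step independent of the solution. Under a standard
thermodynamic assumption the schemes also obey a minimum entropy principle. Without an
extra unknown, no local conservative scheme can be PCP for all admissible data. A
Lax--Wendroff theorem shows that limits have $\psi=0$ and solve the original RMHD
equations. For smooth flows the first-order scheme is proved to converge at rate $1/2$,
with no bound assumed on the numerical solution.
\end{abstract}

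\section{Introduction}

We consider the equations of special relativistic magnetohydrodynamics (RMHD) in
$d\in\{2,3\}$ space dimensions,
\begin{equation}\label{eq:rmhd}
\frac{\partial\bU}{\partial t}+\sum_{i=1}^d\frac{\partial\bF_i(\bU)}{\partial x_i}=\mathbf 0,
\end{equation}
subject to
\begin{equation}\label{eq:div}
\nabla\cdot\bB=0 .
\end{equation}
The speed of light is one. Let $\rho$, $p$ and $h$ be the rest-mass density, the gas
pressure and the specific enthalpy. Let $\bv,\bB\in\R^3$ be the velocity and the magnetic
field, $W=(1-|\bv|^2)^{-1/2}$ the Lorentz factor, and $\be=-\bv\times\bB$ the electric
field. Then $\bU=(D,\mm,\bB,E)$, where
\[
D=\rho W,\qquad \mm=\rho hW^2\bv+\be\times\bB,\qquad
E=\rho hW^2-p+\tfrac12\big(|\be|^2+|\bB|^2\big).
\]
Vectors of $\R^d$ are regarded as vectors of $\R^3$ by appending zeros. The flux
$\bF_{\bxi}=\sum_i\xi_i\bF_i$ in the direction $\bxi$ is
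\begin{equation}\label{eq:flux}
\bF_{\bxi}(\bU)=
\begin{pmatrix}
D\,\bxi\cdot\bv\\[1mm]
\rho hW^2(\bxi\cdot\bv)\bv+\big(p+\frac12|\be|^2+\frac12|\bB|^2\big)\bxi
-(\bxi\cdot\be)\be-(\bxi\cdot\bB)\bB\\[1mm]
\bxi\times\be\\[1mm]
\bxi\cdot\mm
\end{pmatrix}.
\end{equation}
This agrees with the flux written in Ref.~\cite{WT18}, because
\[
\be\otimes\be=|\be|^2I-|\bB|^2\bv\otimes\bv-|\bv|^2\bB\otimes\bB
+(\bv\cdot\bB)(\bv\otimes\bB+\bB\otimes\bv).
\]
An equation of state (EOS) $h=h(p,\rho)$ closes the system. The admissible state set is
\[
\cG=\big\{\bU(\rho,\bv,\bB,p)\ \big|\ \rho>0,\ p>0,\ |\bv|<1,\ \bB\in\R^3\big\}.
\]
A scheme is physical-constraints-preserving (PCP) if the physical states that it
produces stay in $\cG$.

The theory of PCP schemes for RMHD began with Wu and Tang \cite{WT17}, who treated the
ideal EOS on Cartesian meshes within the framework of Zhang and Shu \cite{ZS10}. In
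Ref.~\cite{WT18} they passed to a general EOS and general meshes. Their main theorem
\cite[Theorem~3.3]{WT18} says that one step of a high-order conservative scheme with the
Lax--Friedrichs (LxF) flux is PCP under three hypotheses: a CFL condition, the
admissibility of finitely many states in each cell, and a discrete divergence-free (DDF)
condition. The DDF condition couples neighboring cells, and in general neither the
scheme nor the scaling limiter preserves it. The theorem therefore cannot be iterated in
time. How to meet all its hypotheses together was left open.

Wu and Shu \cite{WS21} obtained high-order PCP schemes on general meshes by using a
symmetrizable form of \eqref{eq:rmhd}, which carries a source term of Godunov--Powell type
\cite{WS20}. Their schemes are not conservative. They also require locally
divergence-free polynomials, and the time step in their theorem depends on the jumps of
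the normal magnetic field divided by $\sqrt{\rho h}$. The central schemes of Ding and Wu
\cite{DW24} use the same source term and such polynomials. So does the recent fully
discrete entropy theory of Cao, Wu and Yuan \cite{CWY26} for non-relativistic MHD, whose
introduction also surveys divergence-free positive schemes for that system. The loss of
conservation matters, since such source terms can produce wrong jumps at strong shocks
\cite{Toth}. Balsara and Bhoriya \cite{BB26} have proposed a conservative correction of
constrained transport schemes; its PCP behavior for RMHD is supported by experiments.

The aim of this paper is to prove the theorem of Wu and Tang with no divergence condition
of any kind, for schemes that remain in conservation form. The price is one additional
scalar unknown $\psi$. The results are as follows.
\begin{itemize}
\item The main result is Theorem~\ref{thm:main}. It has the same CFL condition as
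\cite[Theorem~3.3]{WT18} and contains that theorem (Corollary~\ref{cor:old}). Its
hypotheses can be restored at each step by a scaling limiter, so the schemes are PCP for
all time (Corollary~\ref{cor:alltime}). Compared with Ref.~\cite{WS21}, there is no source
term, no locally divergence-free space, and no dependence of the time step on the solution.
\item The same update satisfies a fully discrete entropy inequality for the cell averages
and a minimum entropy principle. For relativistic flows without magnetic field, such
results are in Refs.~\cite{Wu21,CWX25,XW26}.
\item An extra unknown is necessary: no local conservative scheme for the eight unknowns of
\eqref{eq:rmhd} is PCP for all admissible data (Theorem~\ref{thm:nogo}).
\item The extra unknown disappears in the limit (Theorems~\ref{thm:LW} and \ref{thm:error}).
\end{itemize}
To our knowledge, these are the first conservative high-order schemes for
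multidimensional RMHD on general meshes that are proved to be PCP for all time.

The scalar $\psi$ is the hyperbolic divergence cleaning variable of Munz et
al.~\cite{Munz} and Dedner et al.~\cite{Dedner}; see Ref.~\cite{Kom} for a relativistic
version. Counting $\psi^2/2$ as energy is also a known idea
\cite{TP,Derigs,DLPZ,Tomida}, but the MHD models of Refs.~\cite{Derigs,Tomida} retain
non-conservative terms. The new step here is to count $-\psi\bB$ as momentum, and to show
that this gives a conservative RMHD model with an unconditional LxF splitting property.

Section~\ref{sec:set} introduces the augmented system and studies its admissible states.
Section~\ref{sec:schemes} analyzes the first-order and high-order schemes, and
Section~\ref{sec:con} contains concluding remarks.

\section{Properties of the augmented admissible state set}\label{sec:set}

\subsection{Equation of state}

Throughout the paper we make the assumptions of Ref.~\cite{WT18}.

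\medskip\noindent{\bf (A)} The function $h(p,\rho)$ is differentiable on $(0,\infty)^2$, and
\[
h\ge\sqrt{1+\frac{p^2}{\rho^2}}+\frac p\rho,\qquad
h\Big(\frac1\rho-\frac{\partial h}{\partial p}\Big)<\frac{\partial h}{\partial\rho}<0,\qquad
\lim_{p\to0^+}h(p,\rho)=1 .
\]
The PCP results need nothing more. The statements on entropy, and the error estimate,
also use the following assumption.

\medskip\noindent{\bf (B)} There is a specific entropy $S$ such that $(p,\rho)\mapsto(p,S)$
is a smooth diffeomorphism of $(0,\infty)^2$ onto the product of $(0,\infty)$ and an open
interval. The function $H$ defined by $h=H(p,S)$ is smooth and satisfies
\[
H_p=1/\rho,\qquad \Theta:=H_S>0,\qquad H_{SS}>0 .
\]
Thus the temperature $\Theta$ and the heat capacity at constant pressure are positive.

\begin{remark}
Suppose that $h$ is a smooth function of $p/\rho$ alone, as for the ideal EOS. Then (A)
implies (B). Indeed, (A) gives $h'>1$, and one takes
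$S=\int_1^{p/\rho}h'(s)s^{-1}\,ds-\ln p$. For fixed $p$ this ranges over $\R$, and
$\Theta=p/\rho$, $H_{SS}=\Theta/h'$.
\end{remark}

\begin{lemma}\label{lem:eos}
For $\rho,p>0$ and $p^*\ge0$, the number
\[
\Lambda:=\big(h^2+2h(p^*-p)/\rho\big)^{1/2}
\]
is well defined, and $\Lambda\ge1$. If {\rm(B)} holds, then $(H^2)_{pp}<0$, and
$\Lambda\ge H(p^*,S)$ for $p^*>0$.
\end{lemma}

\begin{proof}
The first condition in (A) gives $h^2-2hp/\rho\ge1$, so $\Lambda\ge1$. Under (B), regard
$\rho$ as a function of $(p,S)$. Differentiating $h(p,\rho(p,S))=H(p,S)$ in $p$ gives
$\rho_p=(1/\rho-h_p)/h_\rho$, and this exceeds $1/h$ by (A). Hence
\[
(H^2)_p=2h/\rho,\qquad (H^2)_{pp}=2(1-h\rho_p)/\rho^2<0 .
\]
So $\Lambda^2$ is the value at $p^*$ of the tangent line at $p$ to the concave function
$H^2(\cdot,S)$.
\end{proof}

\subsection{An augmented system in conservation form}

For $\bU=(D,\mm,\bB,E)\in\R^8$ and $\psi\in\R$, define
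\begin{equation}\label{eq:V}
\bV=(D,\widetilde\mm,\bB,\widetilde E,\psi),\qquad
\widetilde\mm=\mm-\psi\bB,\qquad \widetilde E=E+\tfrac12\psi^2 .
\end{equation}
The physical state and the augmented admissible state set are
\[
\bU(\bV)=\big(D,\ \widetilde\mm+\psi\bB,\ \bB,\ \widetilde E-\tfrac12\psi^2\big),\qquad
\tG=\{\bV\in\R^9\mid \bU(\bV)\in\cG\}.
\]
The density, pressure and velocity of $\bV$ are by definition those of $\bU(\bV)$. They
can be computed by any existing recovery algorithm for RMHD. The augmented system is
\begin{equation}\label{eq:aug}
\frac{\partial\bV}{\partial t}+\sum_{i=1}^d\frac{\partial\tF_i(\bV)}{\partial x_i}=\mathbf 0,
\qquad
\tF_{\bxi}(\bV)=\begin{pmatrix}\bF_{\bxi}(\bU(\bV))\\[1mm]0\end{pmatrix}
+\begin{pmatrix}0\\ -\psi\,\bxi\times\be-\frac12\psi^2\bxi\\ \psi\bxi\\ \psi\,\bxi\cdot\bB\\ \bxi\cdot\bB\end{pmatrix}.
\end{equation}
Its equations for $\bB$ and $\psi$ read
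\begin{equation}\label{eq:glm}
\partial_t\bB+\nabla\times\be+\nabla\psi=\mathbf 0,\qquad \partial_t\psi+\nabla\cdot\bB=0 .
\end{equation}
A function $(\bU,0)$ is a classical or weak solution of \eqref{eq:aug} exactly when $\bU$ is
such a solution of \eqref{eq:rmhd}--\eqref{eq:div}.

The motivation for \eqref{eq:V} is that, by \eqref{eq:glm}, $\partial_t(-\psi\bB)$ contains
the term $\bB\,\nabla\cdot\bB$. The force that would otherwise appear as a source term is
thus part of a time derivative.

\subsection{Equivalent definitions}

The only outside result on RMHD used in our proofs is the following. For $|\bu|<1$ write
$W_{\bu}=(1-|\bu|^2)^{-1/2}$ and
$p_m(\bu,\bB)=\frac12\big((1-|\bu|^2)|\bB|^2+(\bu\cdot\bB)^2\big)$.

\begin{theorem}[{Wu and Tang \cite[Lemmas 2.2, 2.3 and Theorems 2.1--2.3]{WT18}}]\label{thm:WT}
Under {\rm(A)}, the set $\cG$ is convex, and each $\bU\in\cG$ has unique admissible
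primitive variables. Each of the following conditions is equivalent to $\bU\in\cG$.
\begin{itemize}
\item[\rm(i)] $D>0$, $E>\sqrt{D^2+|\mm|^2}$, and
\[
\big(\Upsilon+2E-2|\bB|^2\big)\sqrt{\Upsilon+|\bB|^2-E}
>\sqrt{\tfrac{27}2\big(D^2|\bB|^2+(\mm\cdot\bB)^2\big)},
\]
where $\Upsilon=\big((|\bB|^2-E)^2+3(E^2-D^2-|\mm|^2)\big)^{1/2}$.
\item[\rm(ii)] $D>0$, and for all $|\bu|<1$ and $\bB^*\in\R^3$,
\[
E-\bu\cdot\mm-\frac D{W_{\bu}}-\big((1-|\bu|^2)\bB^*+(\bu\cdot\bB^*)\bu\big)\cdot\bB+p_m(\bu,\bB^*)>0 .
\]
\end{itemize}
\end{theorem}

By invariance of domain, $\cG$ is open and the primitive variables depend continuously on
$\bU$. Hence $\tG$ is open and $\tF$ is continuous on it. Condition (i), applied to
$\bU(\bV)$, is an explicit test for $\bV\in\tG$. Condition (ii) takes the following form.

\begin{lemma}\label{lem:equiv}
A vector $\bV\in\R^9$ lies in $\tG$ if and only if $D>0$ and, for all $|\bu|<1$,
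\[
\Phi(\bV;\bu):=\widetilde E-\bu\cdot\widetilde\mm-\frac D{W_{\bu}}
-\frac12\Big((1-|\bu|^2)|\bB|^2+(\psi+\bu\cdot\bB)^2\Big)>0 .
\]
\end{lemma}

\begin{proof}
Substituting \eqref{eq:V} gives $\Phi(\bV;\bu)=E-\bu\cdot\mm-D/W_{\bu}-p_m(\bu,\bB)$. The
expression in (ii) for $\bU(\bV)$ therefore equals $\Phi(\bV;\bu)+p_m(\bu,\bB-\bB^*)$. Its
minimum over $\bB^*$ is $\Phi(\bV;\bu)$.
\end{proof}

\subsection{Generalized Lax--Friedrichs splitting property}

For $\bV\in\tG$ and $|\bxi|\le1$, put
\[
\bV^{\bxi}:=\bV+\tF_{\bxi}(\bV)=:\big(D^{\bxi},\widetilde\mm^{\bxi},\bB^{\bxi},\widetilde E^{\bxi},\psi^{\bxi}\big).
\]
In particular,
\begin{equation}\label{eq:comp}
D^{\bxi}=D(1+\bxi\cdot\bv)>0,\qquad \bB^{\bxi}=\bB+\bxi\times\be+\psi\bxi,\qquad
\psi^{\bxi}=\psi+\bxi\cdot\bB .
\end{equation}
As in Refs.~\cite{WT17,GQL}, we test these vectors against linear functionals. Let
$|\bu|<1$, $g\in\R$ and $p^*\ge0$, and write $\bz=(\be,\bB,\psi)\in\R^7$. Separating the
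fluid terms from the field terms in \eqref{eq:flux} and \eqref{eq:aug} gives
\begin{equation}\label{eq:sep}
\widetilde E^{\bxi}-\bu\cdot\widetilde\mm^{\bxi}-\frac{gD^{\bxi}}{W_{\bu}}+(1+\bxi\cdot\bu)p^*
=f(\bV;\bxi,\bu,g,p^*)+\cQ(\bz;\bxi,\bu),
\end{equation}
where
\begin{align*}
f&:=(1+\bxi\cdot\bv)\rho W\Big(hW(1-\bu\cdot\bv)-\frac g{W_{\bu}}\Big)-(1+\bxi\cdot\bu)(p-p^*),\\
\cQ&:=\tfrac12|\bz|^2+\bxi\cdot(\be\times\bB+\psi\bB)-\bu\cdot(\be\times\bB-\psi\bB)-\bu\cdot\bm\Pi_{\bxi},\\
\bm\Pi_{\bxi}&:=\tfrac12\big(|\be|^2+|\bB|^2-\psi^2\big)\bxi-(\bxi\cdot\be)\be-(\bxi\cdot\bB)\bB-\psi\,\bxi\times\be .
\end{align*}
The next two lemmas treat $\cQ$ and $f$. In the first, $\be$ is an arbitrary vector.

\begin{lemma}\label{lem:field}
Let $|\bxi|\le1$, $|\bu|<1$ and $\bz=(\be,\bB,\psi)\in\R^7$. Then
\begin{equation}\label{eq:Qpos}
\cQ(\bz;\bxi,\bu)\ge\tfrac12(1-|\bxi|)(1-|\bu|)|\bz|^2\ge0 .
\end{equation}
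Given $\bB^*\in\R^3$ and $\psi^*\in\R$, put
\begin{equation}\label{eq:star}
\bz^*=(-\bu\times\bB^*,\bB^*,\psi^*),\qquad \chi^*=\psi^*+\bu\cdot\bB^*,\qquad
\bb^*=(1-|\bu|^2)\bB^*+\chi^*\bu .
\end{equation}
Then
\begin{equation}\label{eq:Qexp}
\cQ(\bz-\bz^*;\bxi,\bu)=\cQ(\bz;\bxi,\bu)-\bb^*\cdot(\bB+\bxi\times\be+\psi\bxi)
-\chi^*(\psi+\bxi\cdot\bB)+\cQ(\bz^*;\bxi,\bu).
\end{equation}
\end{lemma}

\begin{proof}
We use the classical matrix representation of an electromagnetic field together with a
scalar; see, e.g., Ref.~\cite{KZ} for its relation to the Dirac equation. For
$\mathbf a\in\mathbb C^3$ let $\sigma(\mathbf a)=\sum_\ell a_\ell\sigma_\ell$, where
$\sigma_\ell$ are the Pauli matrices. With the complex bilinear dot and cross products,
\begin{equation}\label{eq:pauli}
\sigma(\mathbf a)\sigma(\mathbf c)=(\mathbf a\cdot\mathbf c)I+\mathrm i\,\sigma(\mathbf a\times\mathbf c),
\qquad \operatorname{tr}\sigma(\mathbf a)=0 .
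\end{equation}
Set $\bw=\bB-\mathrm i\be$ and
\[
Z=\psi I+\sigma(\bw),\qquad A=I+\sigma(\bxi),\qquad C=I+\sigma(\bu).
\]
Then $Z^\dagger=\psi I+\sigma(\bar\bw)$ and $\mathrm i\,\bw\times\bar\bw=2\be\times\bB$. By
\eqref{eq:pauli},
\begin{align*}
\sigma(\bar\bw)\sigma(\bxi)\sigma(\bw)&=2\bxi\cdot(\be\times\bB)\,I
+\sigma\big(2(\bxi\cdot\bB)\bB+2(\bxi\cdot\be)\be-(|\bB|^2+|\be|^2)\bxi\big),\\
\sigma(\bxi)\sigma(\bw)+\sigma(\bar\bw)\sigma(\bxi)&=2(\bxi\cdot\bB)I+2\sigma(\bxi\times\be).
\end{align*}
It follows that
\[
Z^\dagger Z=|\bz|^2I-2\sigma(\be\times\bB-\psi\bB),\qquad
Z^\dagger\sigma(\bxi)Z=2\bxi\cdot(\be\times\bB+\psi\bB)\,I-2\sigma(\bm\Pi_{\bxi}).
\]
Add these two matrices, multiply by $C$ and take the trace. The result is
\[
\cQ(\bz;\bxi,\bu)=\tfrac14\operatorname{tr}\big(Z^\dagger AZC\big).
\]
The Hermitian matrices $A$ and $C$ have eigenvalues $1\pm|\bxi|$ and $1\pm|\bu|$, and
$\operatorname{tr}Z^\dagger Z=2|\bz|^2$. This proves \eqref{eq:Qpos}.

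The matrix belonging to $\bz^*$ is $Z_*=\psi^*I+\sigma(\bB^*+\mathrm i\,\bu\times\bB^*)$, and
\eqref{eq:pauli} gives
\[
Z_*C=\chi^*I+\sigma\big(\psi^*\bu+\bB^*-(\bu\times\bB^*)\times\bu\big)=\chi^*I+\sigma(\bb^*).
\]
The cross term subtracted in $\cQ(\bz-\bz^*;\bxi,\bu)$ is therefore
\begin{align*}
\tfrac12\operatorname{Re}\operatorname{tr}\big(Z^\dagger AZ_*C\big)
&=\psi(\chi^*+\bxi\cdot\bb^*)+\operatorname{Re}\big[\bar\bw\cdot(\bb^*+\chi^*\bxi+\mathrm i\,\bxi\times\bb^*)\big]\\
&=\bb^*\cdot(\bB+\bxi\times\be+\psi\bxi)+\chi^*(\psi+\bxi\cdot\bB).
\end{align*}
This proves \eqref{eq:Qexp}.
\end{proof}

\begin{lemma}\label{lem:fluid}
Let $\bV\in\tG$, $|\bxi|\le1$, $|\bu|<1$, $p^*\ge0$, and let $\Lambda$ be as in
Lemma~\ref{lem:eos}. Put
\[
a=W(1+\bxi\cdot\bv),\qquad r=\frac{W_{\bu}(1+\bxi\cdot\bu)}a,\qquad
\bm\delta=\frac{\bv}{1+\bxi\cdot\bv}-\frac{\bu}{1+\bxi\cdot\bu}.
\]
Then $a,r>0$ and
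\begin{equation}\label{eq:f}
f=\frac{\rho a}{W_{\bu}}\left[\frac{hra^2}2\big(|\bm\delta|^2-(\bxi\cdot\bm\delta)^2\big)
+\frac{(r\Lambda-h)^2}{2hr}+\Lambda-g\right].
\end{equation}
In particular, $f\ge0$ if $g\le\Lambda$. For $(g,p^*)=(1,0)$ one has $f\ge0$, with strict
inequality if $|\bxi|<1$.
\end{lemma}

\begin{proof}
Let $\gamma=WW_{\bu}(1-\bu\cdot\bv)$. Since $(p^*-p)/\rho=(\Lambda^2-h^2)/(2h)$,
\[
\frac{W_{\bu}f}{\rho a}=h\gamma-g+\frac{r(\Lambda^2-h^2)}{2h}
=h\Big(\gamma-\frac{r+r^{-1}}2\Big)+\frac{(r\Lambda-h)^2}{2hr}+\Lambda-g .
\]
Now $\bm\delta=W\bv/a-W_{\bu}\bu/(ra)$ and $-\bxi\cdot\bm\delta=W/a-W_{\bu}/(ra)$. Hence
\[
|\bm\delta|^2-(\bxi\cdot\bm\delta)^2=-\frac1{a^2}-\frac1{r^2a^2}+\frac{2\gamma}{ra^2}
=\frac2{ra^2}\Big(\gamma-\frac{r+r^{-1}}2\Big),
\]
which gives \eqref{eq:f}. For $(g,p^*)=(1,0)$ all three terms in the bracket are
nonnegative by Lemma~\ref{lem:eos}. Suppose that they all vanish and $|\bxi|<1$. Then
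$\bm\delta=\mathbf 0$, so $W(1,\bv)=r^{-1}W_{\bu}(1,\bu)$. Thus $\bv=\bu$ and $r=1$. The other
two terms then give $h=\Lambda=1$, contrary to (A).
\end{proof}

We can now prove the analogue of \cite[Theorem~2.4]{WT18}. No relation among the magnetic
fields is assumed.

\begin{theorem}[Generalized LxF splitting]\label{thm:split}
Let $\bV_j\in\tG$, $|\bxi_j|\le1$ and $\lambda_j>0$ for $j=1,\dots,J$. Assume that
\[
\sum_j\lambda_j=1,\qquad \sum_j\lambda_j\bxi_j=\mathbf 0,
\]
and that $|\bxi_j|<1$ for at least one $j$. Then
\[
\bar\bV:=\sum_j\lambda_j\big(\bV_j+\tF_{\bxi_j}(\bV_j)\big)\in\tG .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:comp}, $\bar D>0$. Fix $|\bu|<1$, and take $\bB^*=\bar\bB$ and
$\psi^*=\bar\psi$ in \eqref{eq:star}. Put
\[
N:=\bb^*\cdot\bar\bB+\chi^*\bar\psi=(1-|\bu|^2)|\bar\bB|^2+(\bar\psi+\bu\cdot\bar\bB)^2 .
\]
Formula \eqref{eq:Qexp} with $\bz=\bz^*$ and $\bxi=\mathbf 0$ gives
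$\cQ(\bz^*;\mathbf 0,\bu)=N/2$. Since $\cQ$ is affine in $\bxi$, also
$\sum_j\lambda_j\cQ(\bz^*;\bxi_j,\bu)=N/2$. Summing \eqref{eq:Qexp} and using
\eqref{eq:comp}, we get
\[
\sum_j\lambda_j\cQ(\bz_j-\bz^*;\bxi_j,\bu)=\sum_j\lambda_j\cQ(\bz_j;\bxi_j,\bu)-\frac N2 .
\]
Together with \eqref{eq:sep} for $(g,p^*)=(1,0)$, this yields the identity
\[
\Phi(\bar\bV;\bu)=\sum_j\lambda_j\Big[f(\bV_j;\bxi_j,\bu,1,0)+\cQ(\bz_j-\bz^*;\bxi_j,\bu)\Big].
\]
By Lemmas~\ref{lem:field} and \ref{lem:fluid}, every term on the right is nonnegative and at
least one is positive. Lemma~\ref{lem:equiv} gives $\bar\bV\in\tG$.
\end{proof}

\subsection{Convexity and entropy}

The change of variables \eqref{eq:V} is nonlinear. Nevertheless, Theorem~\ref{thm:split} with
all $\bxi_j=\mathbf 0$ gives the following.

\begin{corollary}\label{cor:convex}
The set $\tG$ is convex.
\end{corollary}

Assume (B) in the rest of this section, and put $\eta=-DS$ and $\bq=-DS\bv$. For
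$\bV^*\in\tG$, mark its primitive variables by an asterisk and use \eqref{eq:star} with
$\bu=\bv^*$. Define
\[
\by(\bV^*)=\frac{W^*}{\Theta^*}\Big(\frac{h^*-\Theta^*S^*}{W^*},\ \bv^*,\ \bb^*,\ -1,\ \chi^*\Big)
\]
and
\begin{equation}\label{eq:R}
R_{\bxi}(\bV|\bV^*)=(\eta+\bxi\cdot\bq)(\bV)-(\eta+\bxi\cdot\bq)(\bV^*)
-\by(\bV^*)\cdot\big(\bV^{\bxi}-(\bV^*)^{\bxi}\big).
\end{equation}

\begin{lemma}\label{lem:R}
Let $\bV,\bV^*\in\tG$, $|\bxi|\le1$ and $g=h^*+\Theta^*(S-S^*)$. Then
\begin{equation}\label{eq:Rform}
R_{\bxi}(\bV|\bV^*)=\frac{W^*}{\Theta^*}\Big[f(\bV;\bxi,\bv^*,g,p^*)+\cQ(\bz-\bz^*;\bxi,\bv^*)\Big]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sep}, \eqref{eq:Qexp} and \eqref{eq:comp}, the middle expression equals
$-SD^{\bxi}-\by(\bV^*)\cdot\bV^{\bxi}$ plus a term independent of $\bV$. The same is true of
\eqref{eq:R}. Both vanish at $\bV=\bV^*$, so they are equal. The convexity of $H$ in $S$ and
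Lemma~\ref{lem:eos} give $g\le H(p^*,S)\le\Lambda$. Now apply Lemmas~\ref{lem:field} and
\ref{lem:fluid}.
\end{proof}

\begin{theorem}\label{thm:entropy}
Assume {\rm(A)} and {\rm(B)}.
\begin{itemize}
\item[\rm(i)] In the setting of Theorem~\ref{thm:split},
\begin{equation}\label{eq:entsplit}
\sum_j\lambda_j(\eta+\bxi_j\cdot\bq)(\bV_j)-\eta(\bar\bV)=\sum_j\lambda_jR_{\bxi_j}(\bV_j|\bar\bV)\ge0,
\end{equation}
and $S(\bar\bV)\ge\min_jS(\bV_j)$. In particular, $\tG_{S_0}:=\{\bV\in\tG\mid S\ge S_0\}$ is
convex for every $S_0$.
\item[\rm(ii)] The functions $\eta$, $\bq$ and $\tF$ are smooth on $\tG$, and
$\nabla\eta=\by$, $\nabla(\bxi\cdot\bq)=(\tF_{\bxi}')^\top\by$. The Hessian $\eta''$ is positive
definite and $\eta''\tF'_{\bxi}$ is symmetric. Thus \eqref{eq:aug} is symmetrizable
hyperbolic. Its characteristic speeds lie in $[-1,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Sum \eqref{eq:R} with $\bV^*=\bar\bV$ and use $\sum_j\lambda_j\bxi_j=\mathbf 0$. This gives
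\eqref{eq:entsplit}, which says that $\bar D\,S(\bar\bV)\ge\sum_j\lambda_jD_j^{\bxi_j}S(\bV_j)$.
The weights $\lambda_jD_j^{\bxi_j}$ are positive and their sum is $\bar D$. The bound on
$S(\bar\bV)$ follows.

(ii) All quantities are smooth functions of $\bP=(p,S,\bv,\bB,\psi)$. For $\bxi=\mathbf 0$,
formulas \eqref{eq:Rform}, \eqref{eq:f} and \eqref{eq:Qpos} give
\begin{equation}\label{eq:Rlow}
\begin{aligned}
\Theta^*R_{\mathbf 0}(\bV|\bV^*)\ge{}&
D\Big[\tfrac12hWW^*|\bv-\bv^*|^2+\big(\Lambda-H(p^*,S)\big)+\big(H(p^*,S)-g\big)\Big]\\
&+\tfrac12W^*(1-|\bv^*|)\big(|\bB-\bB^*|^2+|\psi-\psi^*|^2\big).
\end{aligned}
\end{equation}
Since $(H^2)_{pp}<0$ and $H_{SS}>0$, the two differences in the square bracket are at least
$c|p-p^*|^2$ and $c|S-S^*|^2$ near $\bP^*$, for some $c>0$. So $R_{\mathbf 0}$, as a function
of $\bP$, has a nondegenerate minimum at $\bP^*$.

The first-order condition, valid for every $\bP^*$, is
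$\nabla_{\bP}\eta=\bV_{\bP}^\top\by$, where $\bV_{\bP}$ is the Jacobian matrix.
Differentiating it shows that the Hessian at the minimum is $\bV_{\bP}^\top\by_{\bP}$. This
matrix is positive definite, so $\bV_{\bP}$ is invertible. The bijection $\bP\mapsto\bV$ is
therefore a diffeomorphism, $\nabla\eta=\by$, and $\eta''=\by_{\bP}\bV_{\bP}^{-1}$ is positive
definite.

For $|\bxi|\le1$ the function $R_{\bxi}(\cdot|\bV^*)$ also has a minimum at $\bV^*$. The
first-order condition gives $\nabla(\bxi\cdot\bq)=(\tF_{\bxi}')^\top\by$. The Hessian at the
minimum is then $\eta''(I+\tF'_{\bxi})$, so this matrix is symmetric and positive
semidefinite. Applying this to $\pm\bxi$ bounds the eigenvalues of $\tF'_{\bxi}$.
\end{proof}

\begin{remark}
Part (ii) fails for the system \eqref{eq:rmhd} when $\nabla\cdot\bB$ is unconstrained
\cite{WS20}. Inequalities of the type \eqref{eq:entsplit} for flux splittings were studied by
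Bouchut \cite{Bouchut}, and the minimum entropy principle goes back to Tadmor \cite{Tadmor}.
No assumption on Riemann solutions is needed here.
\end{remark}

\section{Physical-constraints-preserving schemes}\label{sec:schemes}

We use the mesh notation of Ref.~\cite{WT18}. The mesh is locally finite, and its cells
$\cI_k$ are closed non-self-intersecting polytopes of diameter at most $\Delta$. The
neighbors of $\cI_k$ are indexed by $\cN_k$. The face shared with $\cI_j$ is $\cE_{kj}$, and
$\bxi_{kj}$ is its unit normal pointing out of $\cI_k$. The divergence theorem gives
\begin{equation}\label{eq:closed}
\sum_{j\in\cN_k}|\cE_{kj}|\,\bxi_{kj}=\mathbf 0 .
\end{equation}
The domain is taken to have no boundary; the PCP statements are unchanged if admissible
exterior states are supplied at a boundary. Our schemes update the cell averages by
\begin{equation}\label{eq:scheme}
\bar\bV_k^{n+1}=\bar\bV_k^n-\frac{\Delta t}{|\cI_k|}\sum_{j\in\cN_k}|\cE_{kj}|\,\hF_{kj},
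\qquad \hF_{kj}=-\hF_{jk}.
\end{equation}
They are built from the LxF flux with a constant $\alpha\ge1$,
\[
\hF(\bV^-,\bV^+;\bxi)=\tfrac12\big(\tF_{\bxi}(\bV^-)+\tF_{\bxi}(\bV^+)-\alpha(\bV^+-\bV^-)\big).
\]
The matching entropy flux is
\[
\widehat q(\bV^-,\bV^+;\bxi)=\tfrac12\big(\bxi\cdot\bq(\bV^-)+\bxi\cdot\bq(\bV^+)
-\alpha(\eta(\bV^+)-\eta(\bV^-))\big).
\]

\subsection{First-order accurate scheme}

We first show why an extra unknown is needed. Wu and Tang \cite[Theorem~3.1]{WT18} showed
that the LxF scheme for \eqref{eq:rmhd} can leave $\cG$. No choice of flux, stencil or
fixed time step avoids this. The proof uses the integral consistency argument of Harten,
Lax and van Leer \cite{HLL}. Let $\TT=\R/\mathbb Z$.

\begin{theorem}\label{thm:nogo}
Fix a mesh of $\R\times\TT^{d-1}$ and numbers $\Delta t,\ell>0$. Consider an update of the
form \eqref{eq:scheme} for the eight unknowns $\bar\bU_k$, whose antisymmetric fluxes are
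arbitrary functions of the data. Assume only that $\hF_{kj}=\bF_{\bxi_{kj}}(\bU)$ whenever the
data equal a constant $\bU\in\cG$ in all cells within distance $\ell$ of $\cE_{kj}$. Then there
are piecewise constant admissible data, with $\rho=1$, $|\bv|=\frac12$ and $|\bB|\le2$, such
that $\bar\bU_k^{n+1}\notin\cG$ for some $k$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the union of the cells that meet $\{|x_1|\le\ell+2\Delta\}$. Put
$\kappa=\Delta t/|\Omega|$ and $s=\min\{\kappa,1\}$. Let $\bU^\pm$ have the primitive variables
\[
\rho=1,\qquad \bv=(\tfrac12,0,0),\qquad \bB=(1\pm s,0,0),
\]
and a common pressure $p$. Assign $\bU^+$ to the cells contained in $\{x_1\ge0\}$ and $\bU^-$
to the others.

On the right and left parts of $\partial\Omega$ the numerical fluxes are the exact fluxes of
$\bU^+$ and $\bU^-$. By the divergence theorem, the outward normal integrates to
$\pm(1,0,0)$ over these parts. Hence the mean of the updated solution over $\Omega$ is
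\[
\bar\bU=\theta\bU^++(1-\theta)\bU^--\kappa\big(\bF_1(\bU^+)-\bF_1(\bU^-)\big)
\]
for some $\theta\in[0,1]$. Both states have $\be=\mathbf 0$. So the only nonzero component of the
flux difference is the first momentum component, which equals $-2s$. Therefore
\[
\Phi\big((\bar\bU,0);\bv\big)=h(p,1)-1-p-\kappa s+2\theta(1-\theta)s^2\le h(p,1)-1-\tfrac12s^2 .
\]
By (A) this is negative for small $p$, so $\bar\bU\notin\cG$ by Lemma~\ref{lem:equiv}. Since
$\cG$ is convex, some updated cell average is not in $\cG$.
\end{proof}

The first-order scheme for \eqref{eq:aug} is \eqref{eq:scheme} with
$\hF_{kj}=\hF(\bar\bV_k^n,\bar\bV_j^n;\bxi_{kj})$. Put
\[
\lambda_{kj}=\frac{\alpha\Delta t|\cE_{kj}|}{2|\cI_k|},\qquad \lambda_k=\sum_{j\in\cN_k}\lambda_{kj}.
\]

\begin{theorem}\label{thm:first}
If $\bar\bV_k^n\in\tG$ and $\lambda_k<1$ for all $k$, then the first-order scheme gives
$\bar\bV_k^{n+1}\in\tG$ for all $k$. Under {\rm(B)}, one also has
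$S(\bar\bV_k^{n+1})\ge\min_{j\in\cN_k\cup\{k\}}S(\bar\bV_j^n)$ and
\[
\eta(\bar\bV_k^{n+1})\le\eta(\bar\bV_k^n)-\frac{\Delta t}{|\cI_k|}\sum_{j\in\cN_k}
|\cE_{kj}|\,\widehat q(\bar\bV_k^n,\bar\bV_j^n;\bxi_{kj}).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:closed}, $\sum_j\lambda_{kj}\bxi_{kj}=\mathbf 0$ and
\begin{equation}\label{eq:firstdec}
\bar\bV_k^{n+1}=(1-\lambda_k)\bar\bV_k^n+\sum_{j\in\cN_k}\lambda_{kj}\,(\bar\bV_j^n)^{-\bxi_{kj}/\alpha}.
\end{equation}
The right side of the entropy inequality can be rearranged in the same way. Apply
Theorems~\ref{thm:split} and \ref{thm:entropy}(i), with direction $\mathbf 0$ for the first term.
\end{proof}

\subsection{High-order accurate schemes}

Let $\bV_k^n(\bx)$ be a vector of polynomials of degree at most $K$ with mean $\bar\bV_k^n$
over $\cI_k$. It may come from a finite volume reconstruction or from a discontinuous
Galerkin (DG) method. Each face carries quadrature nodes $\bx_{kj}^\mu=\bx_{jk}^\mu$ with
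positive weights $\omega_\mu$ of sum one. Write $\bV_{kj}^\mu=\bV_k^n(\bx_{kj}^\mu)$. With
forward Euler time stepping, both methods update the cell averages by \eqref{eq:scheme} with
\begin{equation}\label{eq:highflux}
\hF_{kj}=\sum_\mu\omega_\mu\,\hF(\bV_{kj}^\mu,\bV_{jk}^\mu;\bxi_{kj}).
\end{equation}
Define $\widehat q_{kj}$ from $\widehat q$ in the same way. Choose numbers $\beta_{kj}>0$ with
$\varpi_k:=1-\sum_{j\in\cN_k}\beta_{kj}>0$, and define $\bW_k^n$ by
\begin{equation}\label{eq:dec}
\bar\bV_k^n=\varpi_k\bW_k^n+\sum_{j\in\cN_k}\beta_{kj}\sum_\mu\omega_\mu\bV_{kj}^\mu .
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Assume {\rm(A)} and $\alpha\ge1$. Suppose that
\begin{equation}\label{eq:hyp}
\bV_{kj}^\mu\in\tG,\qquad \bW_k^n\in\tG\qquad\text{for all }k,\ j\in\cN_k\text{ and }\mu,
\end{equation}
and that
\begin{equation}\label{eq:cfl}
0<\frac{\alpha\Delta t\,|\cE_{kj}|}{|\cI_k|}<\beta_{kj}\qquad\text{for all }k\text{ and }j\in\cN_k .
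\end{equation}
Then the conservative scheme \eqref{eq:scheme}, \eqref{eq:highflux} gives
$\bar\bV_k^{n+1}\in\tG$ for all $k$. That is, the updated states have $\rho>0$, $p>0$ and
$|\bv|<1$.

If {\rm(B)} also holds, then
\begin{equation}\label{eq:highent}
\eta(\bar\bV_k^{n+1})\le\varpi_k\eta(\bW_k^n)+\sum_{j\in\cN_k}\beta_{kj}\sum_\mu\omega_\mu\eta(\bV_{kj}^\mu)
-\frac{\Delta t}{|\cI_k|}\sum_{j\in\cN_k}|\cE_{kj}|\,\widehat q_{kj},
\end{equation}
and $S(\bar\bV_k^{n+1})$ is at least the minimum of $S$ over $\bW_k^n$ and the traces
$\bV_{kj}^\mu$, $\bV_{jk}^\mu$, $j\in\cN_k$.
\end{theorem}

\begin{proof}
Inserting \eqref{eq:highflux} and \eqref{eq:dec} into \eqref{eq:scheme} gives
\[
\bar\bV_k^{n+1}=\varpi_k\bW_k^n+\sum_{j\in\cN_k}\sum_\mu\omega_\mu
\Big[(\beta_{kj}-2\lambda_{kj})\bV_{kj}^\mu
+\lambda_{kj}(\bV_{kj}^\mu)^{-\bxi_{kj}/\alpha}+\lambda_{kj}(\bV_{jk}^\mu)^{-\bxi_{kj}/\alpha}\Big].
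\]
The weights sum to one, and they are positive by \eqref{eq:cfl}. The directions are
$\mathbf 0$ and $-\bxi_{kj}/\alpha$, so they have length at most one. Their weighted sum is
$-2\alpha^{-1}\sum_j\lambda_{kj}\bxi_{kj}$, which vanishes by \eqref{eq:closed}.
Theorem~\ref{thm:split} gives $\bar\bV_k^{n+1}\in\tG$.

Replacing each $\bV^{\bxi}$ in this decomposition by $(\eta+\bxi\cdot\bq)(\bV)$ produces the
right side of \eqref{eq:highent}. The remaining claims therefore follow from
Theorem~\ref{thm:entropy}(i).
\end{proof}

For $\beta_k\in(0,\frac12)$, the choice $\beta_{kj}=2\beta_k|\cE_{kj}|/\sum_i|\cE_{ki}|$ turns
\eqref{eq:dec} into the decomposition of Ref.~\cite{WT18}. It turns \eqref{eq:cfl} into the
CFL condition used there,
\[
0<\frac{\alpha\Delta t}{2|\cI_k|}\sum_{j\in\cN_k}|\cE_{kj}|<\beta_k .
\]
Theorem~\ref{thm:main} also describes the scheme of that paper when its DDF condition fails.

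\begin{corollary}\label{cor:old}
Let $\bar\bU_k^{n+1}=(\bar D,\bar\mm,\bar\bB,\bar E)$ be computed from polynomials
$\bU_k^n(\bx)$ by \eqref{eq:scheme}, \eqref{eq:highflux} with the LxF flux of the original
system \eqref{eq:rmhd}. Assume \eqref{eq:cfl}, and assume \eqref{eq:hyp} for
$\bV_k^n=(\bU_k^n,0)$. Put
\[
\operatorname{div}_k\bB^n=\sum_{j\in\cN_k}|\cE_{kj}|\sum_\mu\omega_\mu\,\bxi_{kj}\cdot
\frac{\bB_{kj}^\mu+\bB_{jk}^\mu}2,\qquad
\bar\psi=-\frac{\Delta t}{|\cI_k|}\operatorname{div}_k\bB^n .
\]
Then $\big(\bar D,\ \bar\mm+\bar\psi\bar\bB,\ \bar\bB,\ \bar E-\frac12\bar\psi^2\big)\in\cG$.
\end{corollary}

\begin{proof}
We have $\tF_{\bxi}(\bU,0)=(\bF_{\bxi}(\bU),\bxi\cdot\bB)$. The augmented scheme started from
$(\bU_k^n,0)$ thus gives $\bar\bV_k^{n+1}=(\bar\bU_k^{n+1},\bar\psi)$, and this lies in $\tG$.
\end{proof}

The case $\operatorname{div}_k\bB^n=0$ of Corollary~\ref{cor:old} is \cite[Theorem~3.3]{WT18}.

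Condition \eqref{eq:hyp} involves one cell at a time, so the scaling limiter of Zhang and Shu
\cite{ZS10,ZS11} enforces it. Suppose that $\bar\bV_k^n\in\tG$. Replace $\bV_k^n(\bx)$ by
\begin{equation}\label{eq:limiter}
\bar\bV_k^n+\theta_k\big(\bV_k^n(\bx)-\bar\bV_k^n\big),\qquad \theta_k\in[0,1].
\end{equation}
This keeps the cell average, and it scales $\bV_{kj}^\mu$ and $\bW_k^n$ towards $\bar\bV_k^n$ by
the same factor. Since $\tG$ is open and convex, the values of $\theta_k$ for which these
finitely many states lie in $\tG$ form an interval of positive length starting at $0$. Take
$\theta_k=1$ if it is in that interval. Otherwise take any point of the interval; one near
its right end is found by bisection with Theorem~\ref{thm:WT}(i).

\begin{corollary}\label{cor:alltime}
Let $\bar\bV_k^0\in\tG$ for all $k$, and fix $\Delta t$ satisfying \eqref{eq:cfl}. For any degree
$K$, the finite volume or DG scheme with the limiter \eqref{eq:limiter} has
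$\bar\bV_k^n\in\tG$ for all $k$ and $n$. Under {\rm(B)} the same holds with $\tG_{S_0}$ in place
of $\tG$, if the limiter is applied with that set.
\end{corollary}

\begin{proof}
Use induction on $n$. The limiter gives \eqref{eq:hyp}, and Theorem~\ref{thm:main} gives the
next cell averages. For $\tG_{S_0}$ the value $\theta_k=0$ is always allowed, and the lower
bound for $S$ in Theorem~\ref{thm:main} closes the induction.
\end{proof}

\begin{remark}
In a DG method the values at the volume quadrature nodes are limited as well, so that the
flux is defined there. Since $\tG$ and $\tG_{S_0}$ are convex, Corollary~\ref{cor:alltime}
extends to time discretizations that are convex combinations of forward Euler steps
satisfying \eqref{eq:cfl}, with the limiter applied at each stage. Solutions of
\eqref{eq:rmhd}--\eqref{eq:div} solve \eqref{eq:aug} exactly, so the augmentation does not
change the formal order of accuracy.
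\end{remark}

Let $\hat\omega_1=1/(L(L-1))$ be the first weight of the $L$-point Gauss--Lobatto rule, where
$L\ge3$ and $2L-3\ge K$. In the next two examples, known quadrature rules \cite{ZS10,ZXS}
make $\bW_k^n$ a convex combination of point values of $\bV_k^n$.

\medskip\noindent{\bf Example 1.} On a rectangular mesh take
$\beta_{kj}=\hat\omega_1|\cE_{kj}|/(\Delta x+\Delta y)$. Then \eqref{eq:cfl} becomes
$\alpha\Delta t\,(1/\Delta x+1/\Delta y)<\hat\omega_1$.

\medskip\noindent{\bf Example 2.} On a triangular mesh take $\beta_{kj}=\frac23\hat\omega_1$.
Then \eqref{eq:cfl} becomes $\alpha\Delta t\max_j|\cE_{kj}|<\frac23\hat\omega_1|\cI_k|$.

\medskip
These are the time steps of \cite[Corollaries 3.1 and 3.2]{WT18}, now without the DDF
condition.

\subsection{Convergence to solutions of the RMHD equations}

It remains to show that the schemes approximate \eqref{eq:rmhd}--\eqref{eq:div}, and not only
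the larger system. We work on $\TT^d\times[0,T]$ with a family of meshes for which
$\Delta\to0$. Assume that, for a fixed $c_0>0$, each cell contains a ball of radius
$c_0\Delta$ and satisfies
\begin{equation}\label{eq:reg}
c_0\Delta\sum_{j\in\cN_k}|\cE_{kj}|\le|\cI_k| .
\end{equation}
The numbers $K$ and $\alpha$ are fixed, and $c$, $C$ denote positive constants independent of
the mesh and of $\Delta t$. The divergence theorem gives $d|\cI_k|\le\Delta\sum_j|\cE_{kj}|$, so
each of our CFL conditions implies $\Delta t\le C\Delta$.

Let $\bar\bV^n$ be the piecewise constant function with values $\bar\bV_k^n$, and put
\[
\mathbf J_{kj}^n=\hF_{kj}-\tF_{\bxi_{kj}}(\bar\bV_k^n).
\]
For $\bm\varphi\in C^1(\TT^d;\R^9)$ let $\bm\varphi_k$ and $\bm\varphi_{kj}$ be its means over
$\cI_k$ and $\cE_{kj}$. Multiply \eqref{eq:scheme} by $|\cI_k|\bm\varphi_k$ and sum over $k$.
By the antisymmetry of $\hF_{kj}$, \eqref{eq:closed} and the divergence theorem,
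\begin{equation}\label{eq:sbp}
\int\bm\varphi\cdot\frac{\bar\bV^{n+1}-\bar\bV^n}{\Delta t}\,d\bx
=\int\sum_i\partial_i\bm\varphi\cdot\tF_i(\bar\bV^n)\,d\bx
-\sum_{k,j}|\cE_{kj}|(\bm\varphi_k-\bm\varphi_{kj})\cdot\mathbf J_{kj}^n .
\end{equation}
Here $|\bm\varphi_k-\bm\varphi_{kj}|\le\Delta\|\nabla\bm\varphi\|_\infty$. The first result is of
Lax--Wendroff type \cite{LW}, and it allows shocks.

\begin{theorem}\label{thm:LW}
Let $\bV_\Delta=\bV_k^n(\bx)$ on $\cI_k\times[t_n,t_{n+1})$, $t_n=n\Delta t$, be solutions of
\eqref{eq:scheme}, \eqref{eq:highflux} under \eqref{eq:cfl}. Assume that all cell averages and
traces $\bV_{kj}^\mu$ lie in one compact set $\cK\subset\tG$, and that $\bV_\Delta\to\bV$ in
$L^1(\TT^d\times(0,T))$. Assume also that $\bar\bV^0\to(\bU_0,0)$ in $L^1$, where
$\nabla\cdot\bB_0=0$. Then $\bV=(\bU,0)$, and $\bU$ is a weak solution of
\eqref{eq:rmhd}--\eqref{eq:div} with initial data $\bU_0$.
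\end{theorem}

\begin{proof}
Sums over $n$ are restricted to $t_{n+1}\le T$. Let $\bY(\bx,t)$ be a Lipschitz function, and
let $a_k^n$ be the mean of $|\bV_\Delta-\bY|$ over $\cI_k\times[t_n,t_{n+1})$. Each cell lies
between concentric balls of radii $c_0\Delta$ and $\Delta$. Equivalence of norms on
polynomials therefore gives
\[
|\bV_\Delta-\bY|\le C(a_k^n+\Delta\operatorname{Lip}\bY)\qquad\text{on }\cI_k\times[t_n,t_{n+1}).
\]
With \eqref{eq:reg}, this implies
\[
\sum_n\Delta t\sum_{k,j}\Delta|\cE_{kj}|\max_\mu\big(|\bV_{kj}^\mu-\bar\bV_k^n|+|\bV_{jk}^\mu-\bar\bV_k^n|\big)
\le C\big(\|\bV_\Delta-\bY\|_{L^1}+\Delta\operatorname{Lip}\bY\big).
\]
The $L^1$ distance between $\bV_\Delta$ and its cell averages obeys the same bound. Let
$\Delta\to0$, and then let $\bY\to\bV$ in $L^1$. We find that the left side tends to zero, and
that the cell averages converge to $\bV$ in $L^1$. In particular $\bV$ takes values in $\cK$.

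The flux is uniformly continuous on $\cK$. So for each $s>0$ there is $C_s$ with
$|\tF_i(\bV')-\tF_i(\bV'')|\le s+C_s|\bV'-\bV''|$ on $\cK$. Consequently
$\sum_n\Delta t\sum_{k,j}\Delta|\cE_{kj}||\mathbf J_{kj}^n|\to0$. Apply \eqref{eq:sbp} to a
smooth test function vanishing near $t=T$, sum by parts in $n$, and pass to the limit. This
shows that $\bV$ is a weak solution of \eqref{eq:aug} with data $(\bU_0,0)$.

Now let $\zeta(\bx,t)$ be smooth and vanish near $t=T$. Test the two equations \eqref{eq:glm}
with $\nabla\zeta$ and $\zeta_t$, respectively. The term $\nabla\times\be$ drops out. The
initial terms vanish because $\nabla\cdot\bB_0=0$ and $\psi$ is initially zero. We obtain
\[
\iint\big(\bB\cdot\nabla\zeta_t+\psi\nabla^2\zeta\big)=0,\qquad
\iint\big(\psi\zeta_{tt}+\bB\cdot\nabla\zeta_t\big)=0 .
\]
Hence $\iint\psi(\zeta_{tt}-\nabla^2\zeta)=0$. Solving the wave equation backwards from $t=T$,
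we can make $\zeta_{tt}-\nabla^2\zeta$ equal to any function in $C_c^\infty(\TT^d\times(0,T))$.
Thus $\psi=0$, and \eqref{eq:aug} reduces to \eqref{eq:rmhd}--\eqref{eq:div}.
\end{proof}

For the first-order scheme and a smooth flow, neither boundedness nor convergence has to be
assumed. We use the relative entropy method \cite{Dafermos}. It was applied to finite volume
schemes in Refs.~\cite{JR,CMS}, for numerical solutions confined to a bounded set of states.
That restriction is not needed here, because $\tF$ grows at most linearly.

\begin{theorem}\label{thm:error}
Assume {\rm(A)}, {\rm(B)}, $\alpha>1$, and $\lambda_k\le\bar\lambda$ for a fixed $\bar\lambda<1$.
Let $\bU^*\in C^2(\TT^d\times[0,T];\cG)$ solve \eqref{eq:rmhd}--\eqref{eq:div}. Start the
first-order scheme from the cell averages of $\bV^*=(\bU^*,0)$ at $t=0$. Then, for all
sufficiently small $\Delta$ and all $t_n\le T$,
\[
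\|\bU(\bar\bV^n)-\bU^*(\cdot,t_n)\|_{L^1}+\|\bar\bB^n-\bB^*(\cdot,t_n)\|_{L^2}+\|\bar\psi^n\|_{L^2}
\le C\Delta^{1/2}.
\]
\end{theorem}

\begin{proof}
The numerical solution stays in $\tG$ by Theorem~\ref{thm:first}.

\smallskip\noindent{\it Step 1: bounds by the relative entropy.}
Let $\cK$ be the range of $\bV^*$. Let $\cK'\subset\tG$ be a closed neighborhood of $\cK$ of
fixed small radius. The convex hull of $\cK'$ is a compact subset of $\tG$. By
Theorem~\ref{thm:entropy}(ii), $R_{\mathbf 0}(\bV|\bY)\ge c|\bV-\bY|^2$ for $\bV,\bY\in\cK'$.
Convexity in $\bV$ then gives
\begin{equation}\label{eq:coer}
R_{\mathbf 0}(\bV|\bY)\ge c\min\{|\bV-\bY|^2,|\bV-\bY|\},\qquad \bV\in\tG,\ \bY\in\cK .
\end{equation}
By (A), $\rho h\ge2p$, so $\widetilde E\ge\frac12\rho hW^2+\frac12|\bz|^2$. It follows from
\eqref{eq:flux} and \eqref{eq:aug} that $|\tF_i(\bV)|\le C(1+|\bV|)$ on $\tG$. Using Taylor's
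formula near $\bY$ and this bound elsewhere, we get
\begin{equation}\label{eq:relflux}
|\tF_i(\bV)-\tF_i(\bY)-\tF_i'(\bY)(\bV-\bY)|\le CR_{\mathbf 0}(\bV|\bY),\qquad \bV\in\tG,\ \bY\in\cK .
\end{equation}
Let $X_k^n$ be the mean of $R_{\mathbf 0}(\bar\bV_k^n|\bV^*(\cdot,t_n))$ over $\cI_k$, and put
$X^n=\sum_k|\cI_k|X_k^n$. By \eqref{eq:coer},
\begin{equation}\label{eq:far}
|\bar\bV_k^n|\le C(1+X_k^n),\qquad\text{and}\qquad X_k^n\ge c\ \text{ if }\bar\bV_k^n\notin\cK' .
\end{equation}

\smallskip\noindent{\it Step 2: evolution of $X^n$.}
Write $\by=\by(\bV^*(\bx,t))$. For fixed $\bV$ one has
$\partial_tR_{\mathbf 0}(\bV|\bV^*)=-\by_t\cdot(\bV-\bV^*)$. Combine this with \eqref{eq:sbp} for
$\bm\varphi=\by(\cdot,t_{n+1})$ to obtain
\begin{align*}
X^{n+1}-X^n\le{}&-\mathcal D^n+C\Delta t\,\Delta\sum_{k,j}|\cE_{kj}||\mathbf J_{kj}^n|+C\Delta t^2(1+X^n)\\
&-\Delta t\int\Big[\by_t\cdot(\bar\bV^n-\bV^*)+\sum_i\partial_i\by\cdot\tF_i(\bar\bV^n)\Big]_{t=t_n}d\bx ,
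\end{align*}
where $\mathcal D^n=\int\big(\eta(\bar\bV^n)-\eta(\bar\bV^{n+1})\big)d\bx$. Since $\bV^*$ solves
\eqref{eq:aug}, Theorem~\ref{thm:entropy}(ii) gives
\[
\by_t=-\sum_i\tF_i'(\bV^*)^\top\partial_i\by,\qquad
\partial_i\by\cdot\tF_i(\bV^*)=\partial_i\big(\by\cdot\tF_i(\bV^*)-q_i(\bV^*)\big).
\]
So the last integral equals
\[
\int\sum_i\partial_i\by\cdot\big[\tF_i(\bar\bV^n)-\tF_i(\bV^*)-\tF_i'(\bV^*)(\bar\bV^n-\bV^*)\big]d\bx ,
\]
and by \eqref{eq:relflux} its absolute value is at most $CX^n$.

\smallskip\noindent{\it Step 3: dissipation.}
Apply \eqref{eq:entsplit} to \eqref{eq:firstdec}, multiply by $|\cI_k|$ and sum over $k$. The
entropy fluxes cancel, so
\[
\mathcal D^n=\sum_k|\cI_k|\Big[(1-\lambda_k)R_{\mathbf 0}(\bar\bV_k^n|\bar\bV_k^{n+1})
+\sum_{j}\lambda_{kj}R_{-\bxi_{kj}/\alpha}(\bar\bV_j^n|\bar\bV_k^{n+1})\Big].
\]
The function $R_{\bxi}$ is affine in $\bxi$ and nonnegative for $|\bxi|\le1$. Hence
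$R_{-\bxi_{kj}/\alpha}\ge(1-\alpha^{-1})R_{\mathbf 0}$. Also
$1-\lambda_k\ge(1-\bar\lambda)\lambda_k$. Therefore
\[
\mathcal D^n\ge c\,\Delta t\sum_{k,j}|\cE_{kj}|\,r_{kj},\qquad
r_{kj}:=R_{\mathbf 0}(\bar\bV_k^n|\bar\bV_k^{n+1})+R_{\mathbf 0}(\bar\bV_j^n|\bar\bV_k^{n+1}).
\]
If $\bar\bV_k^n$, $\bar\bV_j^n$ and $\bar\bV_k^{n+1}$ all lie in $\cK'$, then
$|\mathbf J_{kj}^n|\le C|\bar\bV_j^n-\bar\bV_k^n|\le C\sqrt{r_{kj}}$. Otherwise, the linear growth
of $\tF$ and \eqref{eq:far} give
\[
|\mathbf J_{kj}^n|\le C(1+X_k^n+X_j^n)\le C(X_k^n+X_j^n+X_k^{n+1}).
\]
Young's inequality and \eqref{eq:reg} now yield
\[
C\Delta t\,\Delta\sum_{k,j}|\cE_{kj}||\mathbf J_{kj}^n|\le\mathcal D^n+C\Delta t(\Delta+X^n+X^{n+1}).
\]

\smallskip\noindent{\it Step 4: conclusion.}
Steps 2 and 3 give $X^{n+1}-X^n\le C\Delta t(\Delta+X^n+X^{n+1})$, and $X^0\le C\Delta^2$. For
small $\Delta$ the discrete Gronwall inequality gives $X^n\le C\Delta$. By \eqref{eq:coer},
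\[
\|\bar\bV^n-\bV^*(\cdot,t_n)\|_{L^1}\le C\big(\sqrt{X^n}+X^n\big)\le C\Delta^{1/2}.
\]
The two $L^2$ bounds follow from \eqref{eq:Rlow}. They also bound $\bar\psi^n\bar\bB^n$ and
$(\bar\psi^n)^2$ by $C\Delta^{1/2}$ in $L^1$, which gives the estimate for $\bU(\bar\bV^n)$.
\end{proof}

\section{Conclusions}\label{sec:con}

The DDF condition in the PCP theorem of Wu and Tang can be dropped without leaving the
class of conservative schemes. It suffices to add one scalar unknown and to include its
contributions $-\psi\bB$ and $\psi^2/2$ in the momentum and the energy. The resulting schemes
are PCP for all time, at any order, on general meshes and for a general EOS, under the
original CFL condition. Under assumption (B) they also satisfy a minimum entropy principle.
Theorem~\ref{thm:nogo} shows that eight unknowns do not suffice for such a result.

The discrete magnetic field is not exactly divergence-free, and the exactly conserved
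momentum and energy are the augmented ones. Theorems~\ref{thm:LW} and \ref{thm:error} describe
the sense in which both discrepancies vanish under mesh refinement. We have not
constructed a limiter that preserves the DDF condition, since the present schemes do not
need one. Error estimates for the limited high-order schemes, a damping of $\psi$ compatible
with the PCP property, and numerical experiments are left for further work.

\end{document}
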